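\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\smallskip}

\begin{document}

\title[$p$-local compact groups of rank $1$]{A short proof of the classification of irreducible $p$-local compact groups of rank $1$}
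\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez proved that an irreducible $p$-local compact group of rank $1$ is induced by $SO(2)$ or, when $p=2$, by $SO(3)$ or $SU(2)$. We give a short proof which works directly from the saturation axioms. We then show that a nonabelian irreducible component is always a central factor, and deduce Gonz\'alez's description of an arbitrary $p$-local compact group of rank $1$ by a fibration.
\end{abstract}

\maketitle

\tableofcontents

Broto, Levi and Oliver \cite{BLO1} defined $p$-local compact groups as algebraic models for the $p$-completed classifying spaces of compact Lie groups and $p$-compact groups. Such a model is a triple $\g=(S,\FF,\LL)$ formed by a discrete $p$-toral group, a saturated fusion system over it, and a centric linking system. Its rank is the rank of the maximal torus $T$ of $S$, and its classifying space is $B\g=|\LL|^\wedge_p$.

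As a substitute for connectedness, Gonz\'alez \cite{Go} calls $\g$ (or $\FF$) \textit{irreducible} when $\FF$ has no proper normal subsystem of the same rank. The main theorem of that paper, \cite[Theorem 1]{Go}, determines the irreducible objects of rank $1$. Our purpose is to simplify its proof. We state it together with its converse and with the existence of irreducible components, which are also in \cite{Go}.

\begin{Th}\label{thmA}
A $p$-local compact group of rank $1$ is irreducible if and only if
\begin{enumerate}[(i)]
\item it is induced by $SO(2)$; or
\item $p=2$ and it is induced by $SO(3)$ or $SU(2)$.
\end{enumerate}
Moreover, every saturated fusion system $\FF$ of rank $1$ has exactly one irreducible normal subsystem $\FF_0$ of rank $1$, and every normal subsystem of rank $1$ contains $\FF_0$.
\end{Th}

The subsystem $\FF_0$ is the \textit{irreducible component} of $\FF$. We write $\g_0=(S_0,\FF_0,\LL_0)$ for the corresponding $p$-local compact group.

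The proof has two parts. We first define $S_0$ as the \textit{set} of elements which are $\FF$-conjugate into $T$. This set is invariant under fusion by definition, and one application of the normalizer condition in $S/T$ shows that it is a subgroup. We then show that, if $S_0\neq T$, the fusion on $S_0$ is determined by the group $S_0$ alone. Applied to $SO(3)$ and $SU(2)$ themselves, this identifies $\FF_0$ and proves that it is saturated.

Two ingredients come from \cite{Go}. Our Lemma \ref{basic}(i) is a form of \cite[Lemma 1.14]{Go}, and the idea of applying it to the product of two commuting elements appears in \cite[Proposition 2.13]{Go}. There it is used twice: first to split $S/T$ as a direct product, after a study of its dihedral subgroups, and then to prove strong closure. We need neither this splitting nor the cohomology computations of \cite{Go}. Our proof of Theorem \ref{thmA} also avoids Alperin's fusion theorem, and no saturation axiom has to be checked by hand. Passing to normalizers as we do is a classical device; see for instance \cite{AL}. The analogues of Proposition \ref{rigid} for finite dihedral and quaternion groups are well known (see \cite{CG}), and simple fusion systems whose maximal torus has index $p$ are studied in any rank in \cite{OR}.

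The same approach describes the reducible objects. For $\g_0$ induced by $SO(3)$, the next result is the algebraic counterpart of \cite[Remark 4.11]{Go}. For related results over finite $2$-groups, see \cite{Ol}.

\begin{Th}\label{thmB}
Let $\g$ have rank $1$, and suppose that $p=2$ and $\g_0$ is induced by $G=SO(3)$ or $G=SU(2)$. Then $\FF$ is a central product, over $Z(G)$, of $\FF_0$ and a saturated fusion system $\FF_1$ over a finite $2$-group.
\end{Th}

From this we recover \cite[Theorem 3]{Go} without using homology decompositions. Let $\overline{\LL}=N_{\LL}(S_0)/S_0$ be the finite category whose objects are the $\FF$-centric subgroups containing $S_0$, and whose morphism sets are $\Mor_{\LL}(P,Q)/S_0$.

\begin{Th}\label{thmC}
For every $p$-local compact group $\g$ of rank $1$ there is a fibration $X\to|\overline{\LL}|$ with fibre equivalent to $B\g_0$ and with $X^\wedge_p\simeq B\g$.
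\end{Th}

The separate realization result \cite[Theorem 2]{Go}, which starts from a fibration and produces a $p$-local compact group, is neither used nor reproved here.

Section \ref{Background} fixes the terminology and states the results that we quote. Section \ref{Irreducible} contains the whole proof of Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Sections \ref{Splitting} and \ref{Fibration}. No result of \cite{Go} is assumed.

\section{Background on $p$-local compact groups}\label{Background}

A \textit{discrete $p$-toral group} $S$ is an extension of a finite $p$-group by a group $T\cong(\Z/p^\infty)^r$, its \textit{maximal torus}. Such groups are compared by the pair $(r,|S/T|)$, in lexicographic order. We write $c_g$ for the map $h\mapsto ghg^{-1}$.

A \textit{fusion system} $\FF$ over $S$ is a category of injective homomorphisms between the subgroups of $S$, which contains the conjugations by elements of $S$ and is closed under restrictions and inverses. A subgroup is \textit{fully normalized} (\textit{fully centralized}) if its normalizer (centralizer) in $S$ is as large as possible within its $\FF$-conjugacy class. Every class contains such subgroups.

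\begin{defi}
The fusion system $\FF$ is \textit{saturated} if the following hold.
\begin{enumerate}[(I)]
\item A fully normalized subgroup $P$ is fully centralized, and $\Out_S(P)$ is a Sylow $p$-subgroup of the finite group $\Out_{\FF}(P)$.
\item An $\FF$-isomorphism $f\colon P\to Q$ with $Q$ fully centralized extends in $\FF$ to the group $\{g\in N_S(P)\mid fc_gf^{-1}\in\Aut_S(Q)\}$, which contains $PC_S(P)$.
\item A homomorphism defined on an increasing union of subgroups lies in $\FF$ if its restriction to each of them does.
\end{enumerate}
\end{defi}

A subgroup $P$ is \textit{centric} if $C_S(Q)\leq Q$ for all its $\FF$-conjugates $Q$, and \textit{radical} if $O_p(\Out_{\FF}(P))=1$. It is \textit{strongly closed} if it contains all $\FF$-conjugates of its elements. Normality is understood in the sense of Aschbacher \cite{As}, as in \cite{Go}.

\begin{defi}
A subsystem $\EE\subseteq\FF$ over $R\leq S$ is \textit{normal} if
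\begin{enumerate}[(N1)]
\item $R$ is strongly closed;
\item $f\,\Hom_{\EE}(P,Q)f^{-1}=\Hom_{\EE}(f(P),f(Q))$ for all $P\leq Q\leq R$ and all $f\in\Hom_{\FF}(Q,S)$;
\item $\EE$ is saturated; and
\item every element of $\Aut_{\EE}(R)$ has an extension in $\Aut_{\FF}(RC_S(R))$ which acts trivially on $C_S(R)/Z(R)$.
\end{enumerate}
\end{defi}

\begin{defi}[{\cite[Definition 4.1]{BLO1}}]
A \textit{centric linking system} for $\FF$ is a category $\LL$ whose objects are the centric subgroups, with a functor $\pi\colon\LL\to\FF$ which is the inclusion on objects and monomorphisms $\delta\colon P\to\Aut_{\LL}(P)$, such that
\begin{enumerate}[(A)]
\item $Z(P)$ acts freely on $\Mor_{\LL}(P,Q)$ by right composition, and $\pi$ identifies the orbit set with $\Hom_{\FF}(P,Q)$;
\item $\pi(\delta(g))=c_g$ for $g\in P$; and
\item $f\circ\delta(g)=\delta(\pi(f)(g))\circ f$ for $f\in\Mor_{\LL}(P,Q)$ and $g\in P$.
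\end{enumerate}
\end{defi}

The proof of Theorem \ref{thmA} quotes only the following two general facts, both of which belong to the background of \cite{Go} as well.

\begin{thm}\label{quoted1}
\leavevmode
\begin{enumerate}[(i)]
\item If $S$ is a maximal discrete $p$-toral subgroup of a compact Lie group $G$, then the fusion system $\FF_S(G)$ given by conjugation in $G$ is saturated \cite[Lemma 9.5]{BLO1}.
\item A saturated fusion system has a centric linking system, unique up to isomorphism \cite{LL}.
\end{enumerate}
\end{thm}

Thus a $p$-local compact group is determined by its fusion system, and it is \textit{induced by $G$} precisely when that system is isomorphic to $\FF_S(G)$.

The rest of this section is needed only for Theorems \ref{thmB} and \ref{thmC}.

\begin{thm}\label{quoted2}
Let $(S,\FF,\LL)$ be a $p$-local compact group.
\begin{enumerate}[(i)]
\item Every morphism of $\FF$ is a composite of restrictions of $\FF$-automorphisms of centric radical subgroups \cite[Theorem 3.6]{BLO1}.
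\item Let $U$ be fully centralized. The morphisms between subgroups of $C_S(U)$ which extend in $\FF$ by the identity on $U$ form a saturated fusion system $C_{\FF}(U)$ \cite[Theorem 2.3]{BLO2}.
\item The space $|\LL|$ is $p$-good \cite[Proposition 4.4]{BLO1}.
\item Let $\LL'\subseteq\LL$ be a full subcategory whose object set is closed under $\FF$-conjugacy and overgroups and contains all centric radical subgroups. Then $|\LL'|\simeq|\LL|$ \cite[Corollary A.10]{BLO2}; see also \cite[Proposition 1.6]{BLO3}.
\end{enumerate}
\end{thm}

We also use the following standard observations.

\begin{lmm}\label{stable}
Let $\FF$ be saturated and let $P\leq S$.
\begin{enumerate}[(i)]
\item Let $A\leq P$ be invariant under $\Aut_{\FF}(P)$. The $\FF$-automorphisms of $P$ which are trivial on $A$ and on $P/A$ form a $p$-group. It lies in $\Aut_S(P)$ if $P$ is fully normalized, and in $\Inn(P)$ if $P$ is radical.
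\item If $P$ is centric, $R\lhd S$ and $R\not\leq P$, then some element of $N_R(P)$ induces a non-inner automorphism of $P$. This automorphism is trivial on $P/(P\cap R)$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) If $\alpha$ is such an automorphism and $\alpha(g)=gh$, then $h\in A$ and $\alpha^n(g)=gh^n$. So $\alpha=\Id$ if its order is prime to $p$. Since $\Aut_{\FF}(P)$ is a torsion group, these automorphisms form a normal $p$-subgroup. The last assertion follows by passing to $\Out_{\FF}(P)$.

(ii) A proper subgroup of a discrete $p$-toral group is proper in its normalizer \cite[Lemma 1.8]{BLO1}. Hence $P<N_{PR}(P)=PN_R(P)$, and any element of $N_R(P)\setminus P$ will do.
\end{proof}

\section{Irreducible $p$-local compact groups of rank $1$}\label{Irreducible}

From now on $\FF$ is a saturated fusion system over a group $S$ with maximal torus $T\cong\Z/p^\infty$. A subgroup of $T$ is determined by its order, so it is normal in $S$. Every injective homomorphism $T\to S$ has image $T$. Finally, $S/C_S(T)$ is a finite $p$-subgroup of $\Aut(T)\cong\Z_p^\times$. Hence an element of $S$ which does not centralize $T$ inverts it, and this can only happen if $p=2$.

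\begin{expl}\label{Lie}
The fusion system of $SO(2)$ is $\FF_T(T)$, whose only morphisms are inclusions. For $p=2$, the fusion systems of $SO(3)$ and $SU(2)$ are defined over groups $T\cup Tx$, where $x$ inverts $T$. For $SO(3)$ we have $x^2=1$, and the group is denoted $D_{2^\infty}$. For $SU(2)$ the element $x^2$ is the involution of $T$, and the group is denoted $Q_{2^\infty}$. In all three systems every element is conjugate into $T$, since every element of a compact connected Lie group is conjugate into a given maximal torus.
\end{expl}

Set
$$
S_0=\{g\in S\mid g\text{ is $\FF$-conjugate to an element of }T\}.
$$
This subset of $S$ is closed under powers and under $\FF$-conjugacy.

\begin{lmm}\label{basic}
\leavevmode
\begin{enumerate}[(i)]
\item $S_0\cap C_S(T)=T$.
\item Let $p=2$ and let $A\leq T$ be finite. Then $\Aut_{\FF}(A)=\Aut_S(A)$, and every $\FF$-isomorphism $B\to A$ extends in $\FF$ to $N_S(B)$.
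\end{enumerate}
\end{lmm}

\begin{proof}
Subgroups of $T$ are normal in $S$. They are therefore fully normalized, and fully centralized by (I).

(i) Let $g\in S_0$ centralize $T$. By (II), a morphism $\gen{g}\to T$ extends to a morphism $f\colon\gen{g}T\to S$. Then $f(g)\in T=f(T)$, so $g\in T$ by injectivity.

(ii) Since $\Aut(A)$ is a $2$-group, the equality follows from (I). The extension is then given by (II).
\end{proof}

\begin{prop}\label{subgroup}
The set $S_0$ is a strongly closed subgroup. Either $S_0=T$, or $p=2$ and $S_0$ is isomorphic to $D_{2^\infty}$ or $Q_{2^\infty}$.
\end{prop}

\begin{proof}
Suppose that there is $x\in S_0\setminus T$. By Lemma \ref{basic}(i), $p=2$ and every $g\in S_0\setminus T$ inverts $T$. Thus $tgt^{-1}=t^2g$ for $t\in T$. As $T$ is divisible,
\begin{equation}\label{coset}
Tg\text{ is a single $T$-conjugacy class for each }g\in S_0\setminus T.
\end{equation}
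In particular $TS_0=S_0$. By Lemma \ref{basic}(i) again, $x^2\in T$. This element is both fixed and inverted by $x$, so $x^4=1$. Hence $D=T\cup Tx$ is a subgroup contained in $S_0$, and it is isomorphic to $D_{2^\infty}$ or $Q_{2^\infty}$.

Put $N=N_S(D)$. We claim that $S_0\cap N=D$. An element $y\in S_0\cap N$ normalizes the coset $Tx$. By \eqref{coset}, after multiplying $y$ by an element of $T$ we may assume that it commutes with $x$. Lemma \ref{basic}(ii) provides a morphism $f\colon\gen{x,y}\to S$ with $f(x)\in T$. Then
$$
f(xy)=f(x)f(y)\in TS_0=S_0,
$$
so $xy\in S_0$. One of $y$ and $xy$ centralizes $T$, and so lies in $T$ by Lemma \ref{basic}(i). Thus $y\in D$, as claimed.

It follows that $N_S(N)$ normalizes $S_0\cap N=D$, that is, $N_S(N)=N$. A proper subgroup of the finite $2$-group $S/T$ cannot be its own normalizer. Therefore $N=S$ and $S_0=D$.
\end{proof}

Define $\FF_0=\FF_T(T)$ if $S_0=T$. Otherwise, let $\FF_0$ be the full subcategory of $\FF$ on the subgroups of $S_0$. In the latter case fix $x\in S_0\setminus T$, an $\FF$-conjugate $a\in T$ of $x$, and $s\in T$ with $s^2=a$, and put
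$$
U=\gen{a,x}.
$$
Then $U$ is a four-group if $S_0\cong D_{2^\infty}$, and $U\cong Q_8$ if $S_0\cong Q_{2^\infty}$. In both cases $\Out(U)\cong\Sigma_3$ faithfully permutes the maximal subgroups $\gen{a}$, $\gen{x}$, $\gen{ax}$, and every isomorphism between subgroups of $U$ extends to an automorphism of $U$. The automorphism $c_s$ of $U$ fixes $a$ and sends $x$ to $ax$, so it is a transposition in $\Out(U)$.

\begin{prop}\label{rigid}
Suppose that $S_0\neq T$. Then $\Aut_{\FF}(U)=\Aut(U)$. Every morphism of $\FF_0$ is either a conjugation by an element of $S_0$ or, up to conjugations by elements of $T$, a restriction of an automorphism of $U$. Consequently $\FF_0$ is isomorphic to the fusion system of $SO(3)$ or $SU(2)$.
\end{prop}

\begin{proof}
Since $U$ normalizes $\gen{x}$, Lemma \ref{basic}(ii) gives $\sigma\in\Hom_{\FF}(U,S_0)$ with $\sigma(x)=a$. As $U$ is not cyclic, $\sigma(a)\notin T$. By \eqref{coset} we may arrange that $\sigma(a)=x$. Now $\sigma$ and $c_s$ are distinct transpositions in $\Out(U)$, so $\Aut_{\FF}(U)=\Aut(U)$.

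Let $f\colon P\to Q$ be an isomorphism in $\FF_0$. If both $P\cap T$ and $Q\cap T$ lie in $\gen{a}$, then by \eqref{coset} both $P$ and $Q$ are $T$-conjugate to subgroups of $U$, and we are done.

Otherwise, replacing $f$ by $f^{-1}$ if necessary, we may assume that $A=P\cap T$ properly contains $\gen{a}$. Then $A$ is generated by elements of order greater than the order of $x$. There are no such elements in $Tx$, so $f(A)=A$. By Lemma \ref{basic}(ii), $f$ is the identity or inversion on $A$. After composing with $c_x$ we may assume that it is the identity on $A$. If $P=A$ we are done. If $y\in P\setminus A$, then $f(y)$ inverts $A$ and $|A|\geq4$, so $f(y)\in Tx=Ty$. By \eqref{coset}, $f$ is conjugation by an element of $T$.

Thus $\FF_0$ is generated by $\Inn(S_0)$ and $\Aut(U)$, where $U$ is generated by $x$ and the elements of $T$ of the same order as $x$. This description does not involve $\FF$. By Theorem \ref{quoted1}(i) and Example \ref{Lie}, it also applies to the whole fusion system of $SO(3)$, and to that of $SU(2)$. The last assertion follows.
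\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We first check that $\FF_0$ is normal in $\FF$. Condition (N1) is Proposition \ref{subgroup}. Condition (N2) holds because $\FF_0$ is a full subcategory or consists of inclusions. Condition (N3) holds because $\FF_0$ is the fusion system of $SO(2)$, $SO(3)$ or $SU(2)$. Finally $\Aut_{\FF_0}(S_0)=\Inn(S_0)$ by Proposition \ref{rigid}, and conjugation by an element of $S_0$ is trivial on $C_S(S_0)$, which gives (N4). So if $\FF$ is irreducible, then $\FF=\FF_0$, and by Theorem \ref{quoted1}(ii) the $p$-local compact group is one of those listed.

Now let $\EE$ be a normal subsystem over a subgroup $R\geq T$. We show that $\FF_0\subseteq\EE$. By (N1), $R\geq S_0$, which settles the case $S_0=T$. If $S_0\neq T$, then by (N2) the group $\Aut_{\EE}(U)$ is normal in $\Aut_{\FF}(U)=\Aut(U)$. It contains $\Inn(U)$ and the transposition $c_s$, so it is all of $\Aut(U)$. Hence $\FF_0\subseteq\EE$ by Proposition \ref{rigid}.

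Each of the three listed systems satisfies $\FF=\FF_0$ by Example \ref{Lie}, so it is irreducible. In particular $\FF_0$ is always irreducible. Finally, if the subsystem $\EE$ above is irreducible, then it is on the list, so every element of $R$ is conjugate into $T$. Thus $R=S_0$, and $\EE=\FF_0$ by the definition of $\FF_0$.
\end{proof}

\section{The proof of Theorem \ref{thmB}}\label{Splitting}

In this section $S_0\neq T$. We keep the notation $x,a,s,U,\sigma$, and put $Z=\gen{x^2}$. This is the centre of $SO(3)$ or $SU(2)$. It is central in $S$, and it is fixed by every morphism of $\FF$ defined on it.

Suppose that $S_1\leq C_S(S_0)$ satisfies $S=S_0S_1$ and $S_0\cap S_1=Z$, and that $\FF_1\subseteq\FF$ is a subsystem over $S_1$. For $Z\leq A_i\leq S_i$ and $f_i\in\Hom_{\FF_i}(A_i,S_i)$, the \textit{product map} $f_0*f_1$ is defined on $A_0A_1$ by $g_0g_1\mapsto f_0(g_0)f_1(g_1)$. For $P\leq S$ put
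$$
P_0=S_0\cap PS_1\qquad\text{and}\qquad P_1=S_1\cap PS_0 .
$$
Then $P\leq A_0A_1$ if and only if $P_i\leq A_i$ for $i=0,1$. In that case the image $Q$ of $P$ under $f_0*f_1$ satisfies $Q_i=f_i(P_i)$. It follows that the restrictions of product maps form a fusion system, the \textit{central product} of $\FF_0$ and $\FF_1$ (compare \cite{He}).

We have to choose $S_1$ and $\FF_1$ so that this system is $\FF$. The construction of $\gamma$ below follows an idea from \cite[Lemma 4.7]{Go}.

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $C=C_S(S_0)$. Since $\Aut_{\FF}(S_0)=\Inn(S_0)$, we have $S=S_0C$. The group $C$ is finite, because $C\cap S_0$ has order $2$. Since $C_{S_0}(U)\leq U$, the group $M=UC_S(U)$ equals $UC$, and $M\cap S_0=U$. All $\FF$-conjugates of $U$ are $T$-conjugate to $U$, so $U$ is fully centralized.

\step{1}{The subgroup $S_1$.}

By (II), $\sigma$ extends to an $\FF$-automorphism of $M$, which we still call $\sigma$. Conjugation by $y=sx$ gives an automorphism $\omega$ of $M$, with $\omega^2=\Id$ because $y^2\in Z$. Both $\omega$ and $\omega'=\sigma\omega\sigma^{-1}$ are trivial on $M/U$, and they induce distinct transpositions in $\Out(U)$. Let $\gamma$ generate the largest subgroup of odd order in $\gen{\omega\omega'}$. Then $\gamma$ is trivial on $M/U$, has order $3$ on $U$, and is inverted by $\omega$. Put
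$$
S_1=C_M(\gamma).
$$
By coprime action, $M=US_1$. Also $U\cap S_1=C_U(\gamma)=Z$. Hence $S=S_0S_1$ and $S_0\cap S_1=Z$.

We check that $S_1\leq C$. If $U\cong Q_8$, then $C=C_M(U)$ is $\gamma$-invariant, and $\gamma$ is trivial on $Z$ and on $C/Z$. So $C\leq S_1$, and $S_1=(S_1\cap U)C=C$. If $U$ is a four-group, then $\omega$ normalizes $S_1$ and $[S_1,\omega]\leq S_1\cap U=1$. So $S_1$ centralizes $\gen{U,y}$, whose centralizer in $S=S_0C$ is $C$.

\step{2}{The morphisms of $C_{\FF}(U)$ send subgroups of $S_1$ into $S_1$, and their restrictions to these subgroups form a saturated fusion system $\FF_1$.}

The system $C_{\FF}(U)$ is saturated by Theorem \ref{quoted2}(ii). If $U\cong Q_8$ there is nothing more to prove, as $C_S(U)=S_1$. So let $U$ be a four-group, in which case $C_S(U)=U\times S_1$.

Let $P$ be centric and radical in $C_{\FF}(U)$. Then $P=U\times Q$ with $Q=P\cap S_1$. If $\alpha$ is an automorphism of $P$ in $C_{\FF}(U)$, then the commutator of $\alpha$ and $\gamma|_P$ is an $\FF$-automorphism which is trivial on $U$ and on $P/U$. It is inner by Lemma \ref{stable}(i), applied to $C_{\FF}(U)$. So it preserves $Q$, and is therefore the identity. Thus $\alpha$ preserves $C_P(\gamma)=Q$.

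By Theorem \ref{quoted2}(i), every morphism of $C_{\FF}(U)$ is now a restriction of a map $\Id_U\times f_1$, with $f_1$ a morphism between subgroups of $S_1$. The saturation axioms for $Q\leq S_1$ in $\FF_1$ are then exactly the axioms for $U\times Q$ in $C_{\FF}(U)$.

\step{3}{All product maps belong to $\FF$.}

By Proposition \ref{rigid}, $\FF_0$ is generated by $\Inn(S_0)$ and $\gamma|_U$. These generators extend in $\FF$ by the identity on $S_1$. So $f_0*\Id$ lies in $\FF$ for every $f_0$.

Let $f_1\colon Q\to Q'$ be an isomorphism in $\FF_1$, with $Z\leq Q$. Choose an $\FF$-isomorphism $h\colon Q'\to Q''$ with $Q''$ fully centralized. By (II), $hf_1$ and $h$ extend to $S_0Q$ and $S_0Q'$. Both extensions map $S_0$ onto itself, so both have image $S_0Q''$. Hence $f_1$ extends to an $\FF$-isomorphism $S_0Q\to S_0Q'$. On $S_0$ this extension is $c_g$ for some $g\in S_0$, and composing it with $c_g^{-1}$ gives $\Id*f_1$.

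\step{4}{Every morphism of $\FF$ is a restriction of a product map.}

By Theorem \ref{quoted2}(i), it suffices to consider $\alpha\in\Aut_{\FF}(P)$ with $P$ centric and radical. Put $A=P\cap S_0$.

Suppose first that $A\neq S_0$. By Lemma \ref{stable}(ii), the normal subgroup of $\Aut_{\FF}(P)$ which acts trivially on $P/A$ is not contained in $\Inn(P)$. As $P$ is radical, it contains a nontrivial element of odd order. This element acts nontrivially on $A$, by Lemma \ref{stable}(i). By Proposition \ref{rigid}, $A$ is then $T$-conjugate to $U$, and we may assume that $A=U$. The image of $P$ in $\Out(U)\cong\Sigma_3$ is a $2$-group normalized by an element of order $3$, so it is trivial. Thus $P\leq M=US_1$.

Whether $A=S_0$ or $A=U$, we conclude that $P=A(P\cap S_1)$. By Step 3, the automorphism $(\alpha|_A*\Id)^{-1}\alpha$ of $P$ lies in $\FF$, and it is the identity on $A\geq U$. By Step 2, its restriction $\alpha_1$ to $P\cap S_1$ lies in $\FF_1$. Therefore $\alpha=\alpha|_A*\alpha_1$.
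\end{proof}

\section{The proof of Theorem \ref{thmC}}\label{Fibration}

It is enough to find a map from a space equivalent to $|\LL|$ to $|\overline{\LL}|$, with homotopy fibre $|\LL_0|$. Indeed, fibrewise $p$-completion \cite[I.8]{BK} then produces a fibration $X\to|\overline{\LL}|$ with fibre $B\g_0$. Since $|\LL_0|$ is $p$-good, the map $|\LL|\to X$ is a mod $p$ homology equivalence, and so $X^\wedge_p\simeq B\g$.

The first of the two cases is treated essentially as in \cite[Proposition 4.2]{Go}.

\begin{prop}
Theorem \ref{thmC} holds if $S_0=T$.
\end{prop}

\begin{proof}
Here $T$ is strongly closed and $|\LL_0|=BT$. For $P\leq S$, the elements of $N_T(P)$ act trivially on $P\cap T$ and on $P/(P\cap T)$. By Lemma \ref{stable}, every centric radical subgroup therefore contains $T$. By Theorem \ref{quoted2}(iv), the full subcategory $\LL'\subseteq\LL$ on the objects containing $T$ satisfies $|\LL'|\simeq|\LL|$.

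Let $\tau\colon\LL'\to\overline{\LL}$ be the projection. The lifts of a morphism of $\overline{\LL}$ form a free transitive $T$-set. So in the undercategory $P\downarrow\tau$, the inclusion of the object $(P,\Id)$, with its automorphism group $T$, has a right adjoint. Hence $|P\downarrow\tau|\simeq BT$. By (C), the transition functors between these categories correspond to automorphisms of $T$. Quillen's Theorem B \cite{Qu} now shows that $|\tau|$ has homotopy fibre $BT$.
\end{proof}

\begin{prop}
Theorem \ref{thmC} holds if $S_0\neq T$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{Splitting}. Let $\LL_1$ be a centric linking system for $\FF_1$. The objects of $\LL_0$ and $\LL_1$ contain $Z$. By (C), the automorphisms $\delta(z)$ for $z\in Z$ commute with all morphisms. Dividing the morphism sets by the diagonal action of $Z$, we obtain a category
$$
\KK=(\LL_0\times\LL_1)/Z,
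$$
whose morphisms we write as $[f_0,f_1]$.

\step{1}{A model for $\LL$.}

If $P$ is $\FF$-centric, then $C_{S_i}(P_i)\leq C_S(P)\cap S_i\leq P_i$. The same holds for all conjugates of $P$, so $P_i$ is $\FF_i$-centric by Theorem \ref{thmB}. Conversely, if each $A_i$ is $\FF_i$-centric, then $A_0A_1$ is $\FF$-centric, because $C_S(A_0A_1)=C_{S_0}(A_0)C_{S_1}(A_1)$ and all its conjugates have the same form.

Let $\LL^*$ have the $\FF$-centric subgroups as objects. A morphism $P\to Q$ in $\LL^*$ is a morphism $[f_0,f_1]\colon(P_0,P_1)\to(Q_0,Q_1)$ in $\KK$ such that $\pi(f_0)*\pi(f_1)$ maps $P$ into $Q$. Define
$$
\pi[f_0,f_1]=(\pi(f_0)*\pi(f_1))|_P\qquad\text{and}\qquad\delta(g_0g_1)=[\delta(g_0),\delta(g_1)].
$$
Axioms (B) and (C), and the freeness in (A), are inherited from $\LL_0$ and $\LL_1$. The functor $\pi$ is surjective on morphism sets by Theorem \ref{thmB}.

To complete the proof of (A), let $[f_0,f_1]$ and $[f_0',f_1']$ induce the same map on $P$. Then $\pi(f_i)$ and $\pi(f_i')$ have the same image. So $\pi(f_i')=\pi(f_i)\alpha_i$ with $\alpha_i\in\Aut_{\FF_i}(P_i)$, and $\alpha_0*\alpha_1$ is the identity on $P$. For $g_0g_1\in P$ this gives
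$$
g_0^{-1}\alpha_0(g_0)=g_1\alpha_1(g_1)^{-1}\in S_0\cap S_1=Z .
$$
Thus $\alpha_i$ is trivial on $P_i/Z$ as well as on $Z$.

We claim that $\alpha_0$ and $\alpha_1$ are inner. To see this, we may transport everything by a product map and assume that each $P_i$ is fully normalized in $\FF_i$. By Lemma \ref{stable}(i), $\alpha_i=c_{h_i}$ for some $h_i\in S_i$. Then $h_0h_1\in C_S(P)\leq P$, so $h_i\in P_i$, as claimed.

By (A) and (B) for $\LL_i$, it follows that $f_i'=f_i\circ\delta(k_i)$ for some $k_i\in P_i$. The element $k_0k_1$ centralizes $P$, so it lies in $Z(P)$. This proves (A). By Theorem \ref{quoted1}(ii) we may now take $\LL=\LL^*$.

\step{2}{The fibration.}

Consider the functors $\LL\to\KK$, $P\mapsto(P_0,P_1)$, and $\KK\to\LL$, $(A_0,A_1)\mapsto A_0A_1$. One composite is the identity of $\KK$. The morphisms $[\Id,\Id]\colon P\to P_0P_1$ form a natural transformation from the identity of $\LL$ to the other composite. Hence $|\LL|\simeq|\KK|$.

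The nerve of $Z$ is a simplicial group which acts on the nerves of $\LL_0$ and $\LL_1$. The action on the latter is free, with quotient the nerve of $\LL_1/Z$. Therefore
$$
|\KK|=|\LL_0|\times_{BZ}|\LL_1|\longrightarrow|\LL_1/Z|
$$
is a fibre bundle with fibre $|\LL_0|$.

It remains to identify the base. The centric subgroups containing $S_0$ are the groups $S_0Q$ with $Q$ an object of $\LL_1$. Since $\Aut_{\FF_0}(S_0)=\Inn(S_0)$, we have $\Aut_{\LL_0}(S_0)=\delta(S_0)$. Thus
$$
\Mor_{\LL}(S_0Q,S_0Q')/S_0=\Mor_{\LL_1}(Q,Q')/Z,
$$
and $\overline{\LL}\cong\LL_1/Z$.
\end{proof}

\end{document}
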